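# Homogeneous Levi degenerate tubes in dimension 5: an elementary proof

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification: 32M17, 32M25, 32V40.*

## 1. Introduction

A real hypersurface in $\mathbb C^3$ can have a Levi form of rank one everywhere without being locally a product with $\mathbb C$. The tube over the future light cone is the standard example. For some time it was, up to local equivalence, the only homogeneous one known, until Fels and Kaup [2] found infinitely many more. Their list consists of the tubes $M=F+i\mathbb R^3$ over the surfaces
$$F=\{c(t)+s\gamma(t):s>0,\ t\in\mathbb R\}$$
given by

- **(a)** $c=0$, $\gamma(t)=(\cos t,\sin t,1)$, the light cone;
- **(b)** $c=0$, $\gamma(t)=(\cos t,\sin t,e^{\alpha t})$ with $\alpha>0$;
- **(c)** $c=0$, $\gamma(t)=(1,t,e^t)$;
- **(d)** $c=0$, $\gamma(t)=(1,e^t,e^{\alpha t})$ with $\alpha<-1$;
- **(e)** $c(t)=(t,t^2,t^3)$, $\gamma=c'$.

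We give a short proof of the main result of [2], see also Theorem I in [3].

**Theorem** (Fels–Kaup). *The tubes (a)–(e) are homogeneous and 2-nondegenerate. Their Lie algebras $\mathfrak{hol}(M,a)$ are pairwise non-isomorphic, so no two of the tubes are locally CR-equivalent. In the cases (b)–(e) the following holds for every $a\in M$.*

1. *$\mathfrak{hol}(M,a)$ is solvable of dimension 5, and the stability group $\operatorname{Aut}(M,a)$ is trivial.*
2. *$M$ is simply connected, and $\operatorname{Aut}(M)$ is a 5-dimensional solvable Lie group acting simply transitively.*
3. *A homogeneous real-analytic CR-manifold that is locally CR-equivalent to $M$ is CR-equivalent to $M$.*

The difficulty is to exclude non-affine symmetries. In [2] and [3] one starts from the general finiteness theorem for $\mathfrak{hol}(M,a)$, grades this algebra and determines its graded pieces. The surface (e) is not a cone and needs its own grading. Foo, Merker, Nurowski and Ta [4] recover the local statements, together with the classification, from a convergent normal form computed up to order 10. Merker and Nurowski [10] treat the para-CR analogue by Cartan's method. The related theorem of Isaev [6], that the tube realization of (a) is affinely unique, and its shorter proof by Merker [9] both rest on CR-curvature invariants.

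Our proof uses no finiteness theorem, grading, normal form or curvature. Their place is taken by one observation, valid for all the examples at once. Let $\nu(t)$ be a linear form whose kernel is the tangent plane of $F$ along the ruling with direction $\gamma(t)$. For $\xi\in\mathfrak{hol}(M,a)$ the holomorphic function $\nu(t)\xi$ is purely imaginary on the complexified rulings, hence constant on them. This gives
$$\nu(t)\,\xi'(z)\,\gamma(t)=0,$$
where $z$ and $t$ are *independent* variables. Three values of $t$ then show that $\xi'''=0$. A rank argument for $3\times3$ matrices removes the quadratic terms, and the same argument shows that local CR-equivalences are affine.

From [2] we keep the concluding steps: the spectrum and the commutator algebra as invariants, the use of a cyclic vector, and the role of the centre in (3). Lemma 3.6 is a vanishing statement for a first prolongation in the sense of [7]. For the light cone, Lemma 3.4 amounts to the degree bound in Liouville's theorem on conformal vector fields, and related bounds for cones over smooth projective varieties are due to Hwang and Mok [5]. The computation in Lemma 4.1 belongs to the classical theory of plane projective curves [12], and Proposition 3.8 uses the standard developing map [11, §3.4]. The completeness of the list, proved in [3], and the higher-dimensional examples of [2], [3] are not considered here.

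Section 2 fixes notation. Section 3 reduces the theorem to the affine geometry of $F$. This is worked out for cones in Section 4 and applied to the list in Section 5.

## 2. Preliminaries

Put $V:=\mathbb R^3$ and $E:=V\oplus iV$. Real linear and affine maps on $V$ are extended to $E$ without change of notation. CR-manifolds are connected and real-analytic, and so CR-maps are understood to be real-analytic. A CR-manifold is *homogeneous* if its automorphism group is transitive. The group of germs of CR-automorphisms of $M$ fixing $a$ is denoted by $\operatorname{Aut}(M,a)$.

Let $M\subset E$ be a real-analytic hypersurface. The only fact we need from CR-geometry is that real-analytic CR-functions on $M$ extend holomorphically to a neighbourhood. It has two standard consequences [1, 1.7.13 and 12.4.22]. First, CR-isomorphisms between germs of such hypersurfaces are restrictions of biholomorphic germs. Second, the Lie algebra $\mathfrak{hol}(M,a)$ of germs of infinitesimal CR-transformations consists of the holomorphic germs $\xi:(E,a)\to E$ with $\xi(z)\in T_zM$ for $z\in M$. Its bracket is $[\xi,\eta]=\eta'\xi-\xi'\eta$. We identify vectors with constant vector fields and endomorphisms with linear ones.

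Let $\rho$ be a local defining function of $M$. Consider the complex gradient $\rho_z$ and its derivatives of order at most $k$ along $(0,1)$-vector fields tangent to $M$. Then $M$ is *$k$-nondegenerate* at $a$ if $k$ is the least integer for which their values at $a$ span $E^*$, see [1, §11.1].

## 3. Tube manifolds over developable surfaces

In this section $c,\gamma:\mathbb R\to V$ are real-analytic curves such that, for every $t$, the vectors $\gamma,\gamma',\gamma''$ are linearly independent and $c'\in\mathbb R\gamma$. We assume that the image $F$ of the immersion $(s,t)\mapsto c(t)+s\gamma(t)$, $s>0$, is an embedded surface, and we fix a point $a$ of $M:=F+iV$.

The tangent plane of $F$ at $c(t)+s\gamma(t)$ is the kernel of the linear form
$$\nu(t):=\det(\gamma(t),\gamma'(t),\,\cdot\,).$$
Differentiating $\nu\gamma=\nu\gamma'=0$ gives $\nu'\gamma=0$ and $\nu''\gamma=-\nu'\gamma'=\nu\gamma''\ne0$. Hence $\nu,\nu',\nu''$ are also linearly independent. In particular,
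$$\text{on every open interval the }\gamma(t)\text{ span }E\text{ and the }\nu(t)\text{ span }E^*.\tag{3.1}$$
A holomorphic germ $\xi$ belongs to $\mathfrak{hol}(M,a)$ if and only if, near $a$,
$$\operatorname{Re}\,\nu(t)\xi(z)=0\qquad\text{for }z=c(t)+s\gamma(t)+iy,\quad s>0,\ y\in V.\tag{3.2}$$

**3.3 Lemma.** *$M$ is 2-nondegenerate at every point.*

*Proof.* Choose $\rho$ depending only on $\operatorname{Re}z$ and regard $s,t$ as local functions on $M$. Along $M$ the gradient $\rho_z$ is a nowhere vanishing multiple of $\nu(t)$. The tangential field $L=\sum\gamma_j'(t)\,\partial/\partial\bar z_j$ satisfies $Lt=1/(2s)\neq0$. So the derivatives of $\rho_z$ of order at most $k$ span the same space as $\nu,\dots,\nu^{(k)}$. This is $E^*$ exactly when $k\ge2$. ∎

The next lemma is the central step.

**3.4 Lemma.** *Every $\xi\in\mathfrak{hol}(M,a)$ is a polynomial of degree at most 2.*

*Proof.* Let $\xi$ be defined on a small ball $U$ about $a=c(t_0)+s_0\gamma(t_0)+iy_0$. Fix $t$ near $t_0$, and let $z=c(t)+s_0\gamma(t)+iy$ with $y$ near $y_0$. For small $\lambda\in\mathbb C$ the point $z+\lambda\gamma(t)$ has the form in (3.2) with the same $t$. Thus the holomorphic function $\lambda\mapsto\nu(t)\xi(z+\lambda\gamma(t))$ has real part zero and is constant. Therefore
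$$\nu(t)\,\xi'(z)\,\gamma(t)=0.$$
The points $z$ considered fill an open piece of a translate of $iV$. By the identity theorem the equation holds for all $z\in U$, and then by analyticity for all $t\in\mathbb R$.

Differentiate it twice in $z$. Since $\xi'''(z)$ is symmetric, the vector
$$\xi'''(z)\big(\gamma(t_1),\gamma(t_2),\gamma(t_3)\big)$$
is annihilated by each of $\nu(t_1),\nu(t_2),\nu(t_3)$. By (3.1) and analyticity these three forms are independent for a dense set of triples. So the vector vanishes for all triples, and (3.1) gives $\xi'''=0$. ∎

Let $\mathfrak h$ be the Lie algebra of all real affine vector fields $\eta(x)=Xx+b$ tangent to $F$. Tangency means that
$$\nu(t)\,\eta(c(t))=0\quad\text{and}\quad\nu(t)X\gamma(t)=0\qquad\text{for all }t.\tag{3.5}$$
By analyticity, tangency to an open piece of $F$ is enough. Let $\mathfrak l\subset\operatorname{End}(E)$ be the complex span of the linear parts $X$. For the rest of this section we assume:

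$(*)$ *$\dim\mathfrak h=2$, and some element of $\mathfrak h$ has invertible linear part.*

**3.6 Lemma.** *Let $B:E\times E\to E$ be symmetric and complex bilinear, with $B(v,\cdot)\in\mathfrak l$ for all $v$. Then $B=0$.*

*Proof.* The kernel $K$ of the map $E\to\mathfrak l$, $v\mapsto B(v,\cdot)$, is non-zero because $\dim\mathfrak l\le2$. By symmetry every $B(v,\cdot)$ vanishes on $K$. The map therefore misses the invertible elements of $\mathfrak l$, so its image has dimension at most 1. Thus $\dim K\ge2$, and every $B(v,\cdot)$ has the form $z\mapsto\ell(z)u$ with $\ell\in E^*$, $u\in E$. By (3.5) the product of the analytic functions $\nu(t)u$ and $\ell(\gamma(t))$ is zero. Hence $u=0$ or $\ell=0$ by (3.1). ∎

**3.7 Proposition.**

(i) *$\mathfrak{hol}(M,a)=\mathfrak h\oplus iV$. In particular, this algebra is solvable of dimension 5.*

(ii) *Every CR-isomorphism $f$ of $(M,a)$ onto a germ of a tube hypersurface in $E$ has the form $f(z)=gz+b$ with $g\in\operatorname{GL}(V)$ and $b\in E$.*

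*Proof.* (i) Clearly $\mathfrak h\oplus iV\subset\mathfrak{hol}(M,a)$. For a complex affine field $Xz+b$, condition (3.2) at $z=x+iy$ reads
$$\nu(t)\big((\operatorname{Re}X)x-(\operatorname{Im}X)y+\operatorname{Re}b\big)=0.$$
Varying $y$ and using (3.1) gives $\operatorname{Im}X=0$. So every affine field in $\mathfrak{hol}(M,a)$ lies in $\mathfrak h\oplus iV$. By (3.1) again, every constant one lies in $iV$.

Now let $\xi\in\mathfrak{hol}(M,a)$ and $v\in V$. By Lemma 3.4 the field $[iv,\xi]\in\mathfrak{hol}(M,a)$ is affine, so its linear part $i\xi''(v,\cdot)$ lies in $\mathfrak l$. Lemma 3.6 gives $\xi''=0$, that is, $\xi$ is affine. The algebra is solvable because $iV$ is an abelian ideal of codimension 2.

(ii) For $v\in V$ the pull-back $\xi_v(z):=f'(z)^{-1}iv$ belongs to $\mathfrak{hol}(M,a)$. Differentiating $f'(z)\xi_v(z)=iv$ and using (i), we obtain
$$f'(z)^{-1}f''(z)\big(\xi_v(z),\cdot\big)=-\xi_v'(z)\in\mathfrak l.$$
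For fixed $z$ the vectors $\xi_v(z)$ span $E$ over $\mathbb C$. Lemma 3.6, applied to $f'(z)^{-1}f''(z)$, shows that $f$ is affine. The fields $\xi_v$ are then constant and hence lie in $iV$. This means that $f'$ is real. ∎

Let $G$ be the connected Lie group of affine transformations of $E$ with Lie algebra $\mathfrak h\oplus iV$.

**3.8 Proposition.** *Suppose that $M$ is a simply connected $G$-orbit and that $\operatorname{Aut}(M,a)$ is trivial. Then $\operatorname{Aut}(M)=G$ acts simply transitively. Every homogeneous CR-manifold $N$ that is locally CR-equivalent to $M$ is CR-equivalent to $M$.*

*Proof.* Since $G$ is transitive and $\operatorname{Aut}(M,a)$ is trivial, every CR-isomorphism between domains in $M$ is the restriction of a unique element of $G$. This proves the first claim.

Choose a $G$-invariant Riemannian metric on $M$. The local CR-isomorphisms from $N$ to $M$ form an atlas whose transition maps are locally in $G$. They carry the metric to an $\operatorname{Aut}(N)$-invariant metric on $N$. Continuing one chart along paths gives a map $\widetilde N\to M$ from the universal cover which is locally an isometric CR-isomorphism. Homogeneous Riemannian manifolds are complete, and a local isometry between connected manifolds with complete source is a covering [8, Ch. IV, §4]. As $M$ is simply connected, $\widetilde N\to M$ is an isomorphism.

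Thus $N=\Gamma\backslash M$ for a discrete subgroup $\Gamma\subset G$. The lifts of the automorphisms of $N$ normalize $\Gamma$. They act transitively on $M$ and so make up all of $G$. Being discrete and normal in a connected group, $\Gamma$ is central.

A central element of $G$ commutes with the imaginary translations, so it is a translation $z\mapsto z+b$. It also preserves a field in $\mathfrak h$ with invertible linear part $X$, so $Xb=0$ and $b=0$. Hence $\Gamma$ is trivial. ∎

## 4. Cones associated with an endomorphism

Let $\varphi\in\operatorname{End}(V)$ have a cyclic vector $a$, that is, $a,\varphi a,\varphi^2a$ is a basis of $V$. Put $c=0$ and $\gamma(t)=e^{t\varphi}a$, and assume as before that $F$ is embedded. Then $\gamma,\gamma',\gamma''$ are everywhere independent, and $F$ is an orbit of the group $\{se^{t\varphi}:s>0,\ t\in\mathbb R\}$.

Adding a real multiple of the identity to $\varphi$ does not change $F$. In this section we normalize $\operatorname{tr}\varphi=0$, so that
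$$\varphi^3=p\varphi+q\operatorname{id},\qquad q=\det\varphi.$$
We assume $q\ne0$. Before normalization this says that no eigenvalue of $\varphi$ equals the mean of the three eigenvalues.

**4.1 Lemma.** *$\mathfrak h=\mathbb R\operatorname{id}\oplus\,\mathbb R\varphi$. In particular, $(*)$ holds.*

*Proof.* Both $\operatorname{id}$ and $\varphi$ are tangent to $F$. Conversely, let $Xx+b$ belong to $\mathfrak h$. By (3.5) and (3.1) we have $b=0$ and $X\gamma=u\gamma+w\gamma'$ with analytic functions $u,w$. The curves $\gamma$, $\gamma'$ and $X\gamma$ all solve $y'''=py'+qy$. Insert $u\gamma+w\gamma'$ and compare the coefficients of $\gamma'',\gamma',\gamma$:
$$u'+w''=0,\qquad 3u''+w'''+2pw'=0,\qquad u'''-pu'+3qw'=0.$$
The first two equations give $u''=-pw'$ and then $u'''=pu'$. The third becomes $qw'=0$. So $w$ and $u$ are constant, and $X=u\operatorname{id}+w\varphi$ by (3.1). ∎

**4.2 Proposition.** *The group $\operatorname{Aut}(M,a)$ is trivial. The isomorphism type of $\mathfrak g:=\mathfrak{hol}(M,a)$ determines the spectrum of $\varphi$ up to a map $\lambda\mapsto r\lambda+m$ with $r,m\in\mathbb R$, $r\neq0$. Moreover, $\dim[\mathfrak g,\mathfrak g]=3$.*

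*Proof.* Let $g\in\operatorname{Aut}(M,a)$. Since $a\in V$, Proposition 3.7(ii) shows that $g$ is real affine. It therefore normalizes $\mathfrak h$ and fixes the origin, the only common zero of $\mathfrak h$. The operator $g\varphi g^{-1}\in\mathfrak h$ has trace zero, so it equals $r\varphi$ with $r$ real. Comparing determinants gives $r=1$. Thus $g$ fixes $a,\varphi a,\varphi^2a$ and is the identity.

By Proposition 3.7(i) and Lemma 4.1 we have $[\mathfrak g,\mathfrak g]=iV$. On this ideal $\operatorname{ad}\mathfrak g$ induces the space of operators $\mathbb R\operatorname{id}\oplus\,\mathbb R\varphi$. Its non-scalar elements are the $r\varphi+m\operatorname{id}$ with $r\ne0$, which proves the claim about the spectrum. ∎

## 5. The homogeneous examples in dimension 5

We return to the list in the introduction. In each of the cases (b)–(e) the parameters $s,t$ can be recovered as analytic functions of $x$. For instance, $s=(x_1^2+x_2^2)^{1/2}$ and $t=\alpha^{-1}\log(x_3/s)$ in (b), while $s=(x_1^2-x_2)^{1/2}$ and $t=x_1-s$ in (e). So these surfaces are embedded copies of $\mathbb R^2$, and their tubes are simply connected.

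**5.1 Example.** The light cone (a) is homogeneous under rotations and dilations. The algebra $\mathfrak{hol}(M,a)$ contains $\mathbb R\operatorname{id}\oplus\,\mathfrak{so}(2,1)\oplus iV$ and so has dimension at least 7. We need nothing more about it.

**5.2 Example.** The cones (b), (c), (d) have $\gamma(t)=e^{t\varphi}a$ with $a=\gamma(0)$ and the following $\varphi$.

| | $\varphi(x)$ | spectrum | mean |
|---|---|---|---|
| (b) | $(-x_2,\ x_1,\ \alpha x_3)$ | $i,\ -i,\ \alpha$ | $\alpha/3$ |
| (c) | $(0,\ x_1,\ x_3)$ | $0,\ 0,\ 1$ | $1/3$ |
| (d) | $(0,\ x_2,\ \alpha x_3)$ | $\alpha,\ 0,\ 1$ | $(\alpha+1)/3$ |

The vector $a$ is cyclic because the components of $\gamma$ are linearly independent functions. In the given ranges of $\alpha$ the mean is never an eigenvalue, so Section 4 applies.

**5.3 Example.** In case (e) put $a:=c(0)+c'(0)=(1,0,0)$. For real $r\ne0$ and $m$ there is a unique affine transformation $g_{r,m}$ of $V$ with $g_{r,m}(c(t))=c(rt+m)$. It satisfies
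$$g_{r,m}\big(c(t)+sc'(t)\big)=c(rt+m)+rs\,c'(rt+m).$$
So $F$ is an orbit of the group $\{g_{r,m}:r>0\}$. The Lie algebra of this group is spanned by
$$\zeta(x)=(x_1,2x_2,3x_3),\qquad\theta(x)=(1,2x_1,3x_2),\qquad\text{with }[\theta,\zeta]=\theta.$$

**5.4 Lemma.** *In case (e) we have $\mathfrak h=\mathbb R\zeta\oplus\mathbb R\theta$, so $(*)$ holds. The commutator algebra of $\mathfrak{hol}(M,a)$ has dimension 4, and $\operatorname{Aut}(M,a)$ is trivial.*

*Proof.* Let $\eta\in\mathfrak h$. Differentiating the first equation in (3.5) and using the second gives $\nu'\eta(c)=0$. The common kernel of $\nu$ and $\nu'$ in $V$ is $\mathbb Rc'$, so
$$\eta(c(t))=w(t)\,(1,2t,3t^2).$$
The components on the left are polynomials of degree at most 3. Hence $w$ is a polynomial of degree at most 1. It determines $\eta$, because $c$ lies in no plane. Thus $\dim\mathfrak h\le2$, which proves the first claim. By Proposition 3.7(i) the commutator algebra is $\mathbb R\theta\oplus iV$.

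Let $g\in\operatorname{Aut}(M,a)$. By Proposition 3.7(ii) it is real affine, and so it normalizes $\mathfrak h$. The field $\theta$ has no zero, while $\zeta-t\theta$ has invertible linear part and vanishes at $c(t)$. So $c(\mathbb R)$ is exactly the set of zeros of the non-zero elements of $\mathfrak h$, and $g(c(t))=c(\tau(t))$ for some function $\tau$. Both $\tau$ and $\tau^3$ are polynomials of degree at most 3. Therefore $g=g_{r,m}$ for some $r\ne0$ and $m$. Finally,
$$(1,0,0)=g(a)=\big(m+r,\ m(m+2r),\ m^2(m+3r)\big)$$
forces $m=0$ and $r=1$. ∎

**5.5 Proof of the Theorem.** Each $F$ is affinely homogeneous, so each $M$ is homogeneous and it suffices to consider one point $a$. Lemma 3.3 gives the 2-nondegeneracy.

In the cases (b)–(e) we have shown that $(*)$ holds, that $M$ is a simply connected $G$-orbit, and that $\operatorname{Aut}(M,a)$ is trivial. Statements (1)–(3) therefore follow from Propositions 3.7 and 3.8.

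It remains to separate the Lie algebras. Case (a) is the only one of dimension greater than 5. Among the others, (e) is the only one with a 4-dimensional commutator algebra. For the remaining cones we apply Proposition 4.2 to the table in Example 5.2. The spectrum has non-real elements only in (b) and a repeated element only in (c). Within (b), a map $\lambda\mapsto r\lambda+m$ preserving $\{i,-i\}$ is $\pm\operatorname{id}$, so $\alpha>0$ is determined. Within (d), the number $-\alpha$ is the ratio of the longer to the shorter gap between consecutive eigenvalues, so $\alpha$ is again determined. ∎
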